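# Three regimes of single-file pore transport with slow binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that diffuse in single file and bind transiently to the channel wall cross short pores with a flux $\Phi\sim1/L^3$. This law has rested on simulations and on a two-state approximation with a fitted parameter. It was thought to give way to Fick's law at $L\sim R^{-1/3}$, where $R$ is the ratio of binding to hopping rates. We analyze the full exclusion process rigorously and find three regimes. For $L\ll R^{-1/3}$ we obtain the flux with no fitted parameter and with relative error $O(RL^3)$. For $R^{-1/3}\ll L\ll R^{-1/2}$ there is a second non-Fickian regime, in which the flux tends to an explicit constant independent of both the length and the hopping rate. Fickian scaling, $\Phi\sim\sqrt R/L$, begins only at $L\sim R^{-1/2}$, and we prove it to within a factor $\ln L$.

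*Introduction* — In single-file diffusion (SFD), particles cannot pass one another. Exclusion alone leaves collective transport Fickian [1], but a particle that binds to the wall also stops those behind it, so slow binding strongly reduces the flux [2]. Binding has also been invoked to explain the steep decline of water permeability with the number of binding sites in membrane pores [3].

Farrell and Rutenberg [4] simulated short pores with slow binding and found $\Phi\sim1/L^3$. They explained this by switching between a flowing and a plugged state, with a plug lifetime fitted to the simulations. They placed the crossover to Fickian transport at the length where the flowing state no longer has time to relax.

Pausing particles have also been studied in the totally asymmetric exclusion process. Wang et al. [5] estimated the long-pause current on a ring by mean-field and cluster arguments. Finite open systems have since been treated by a single-cluster approximation [6], and their output noise by simulation [7]. To our knowledge, the length dependence of the flux has not been derived rigorously for either the symmetric or the driven model.

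We use the fact that binding is independent of position, which makes the time needed to clear a plug exactly computable. Treating this time as an observable of the full process gives a balance law valid at every length. What is the exact flux through a short pore, and where does Fick's law begin?

*Model* — We use the model of Ref. [4] on sites $0,\dots,L$. Each particle binds at rate $k_{stop}$ and unbinds at rate $k_{go}$. A mobile particle hops to each empty neighboring site at rate $\gamma=k_{hop}/2$. Site $0$ is always occupied: when its particle hops to site $1$, a new mobile particle *enters* at $0$. A particle that reaches $L$ *exits*. These conventions reproduce the diffusivity $D_0=k_{hop}/[2(1+K_A)]$ and the exact $L=1$ flux of Ref. [4]. The process is a finite irreducible Markov chain, and $\Phi$ is its stationary flux.

We write
$$K_A=\frac1{K_D}=\frac{k_{stop}}{k_{go}},\qquad R=\frac{k_{stop}}{k_{hop}},\qquad b=\frac{K_A}{1+K_A},\qquad a=1-b .$$
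Throughout, $K_A>0$ is fixed, $R\le1$ and $L\ge2$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $K_A$. We write $f\asymp g$ for $cg\le f\le Cg$.

The two-state estimate of Ref. [4] is
$$\Phi_2=\frac{k_{hop}}{2L\left[1+\frac{K_A(L+1)}2\left(1+\eta_s\frac{b(L-1)}2\right)\right]},\tag{1}$$
with the fitted value $\eta_s=0.55$. It was proposed for $K_A\gtrsim1$ and $L\lesssim L_X\equiv R^{-1/3}$.

*Results* — Define a Markov chain by $S_1=1$ and
$$S_{n+1}=\begin{cases}S_n+1&\text{with probability } bS_n/(S_n+a),\\ S_n&\text{otherwise.}\end{cases}\tag{2}$$
Its means $s_n=\mathbb ES_n$ are rational functions of $K_A$, beginning with $s_1=1$ and $s_2=1+K_A/(2+K_A)$.

**Theorem 1 (short pores).** If $RL^3\le c$, then $\Phi=\Phi_*[1+O(RL^3)]$, where
$$\Phi_*=\frac{k_{hop}}{2L\left[1+K_A\sum_{x=0}^{L-1}(1-x/L)\,s_{x+1}\right]}.\tag{3}$$
For large $L$,
$$\Phi_*=\frac{3(1+K_A)k_{hop}}{K_A^2L^3}\left[1+\frac{3\ln L}{K_AL}+O(1/L)\right].\tag{4}$$

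Matching Eq. (1) to Eq. (3) requires $\eta_s=2/[3(1+a)]$ at $L=2$ and $\eta_s\to2/3$ as $L\to\infty$. No constant $\eta_s$ is therefore exact.

**Theorem 2 (plateau).** If $RL^3\to\infty$ and $RL^2\to0$, then
$$\Phi/k_{go}\to1+K_D.\tag{5}$$

**Theorem 3 (all lengths).** Let $L_F\equiv R^{-1/2}$. For $L\le L_F$,
$$\Phi\asymp k_{hop}\,(L^{-3}+R).\tag{6}$$
For $L\ge L_F$,
$$\frac c{\ln L}\le\frac{\Phi L}{k_{hop}\sqrt R}\le C\ln L.\tag{7}$$

In the proofs we choose time units with $k_{go}=1$ and write $K=K_A$ and $\lambda=1+K$, so that $\gamma=K/(2R)$. A *flip* is a binding or an unbinding. The *drift* of an observable is its expected rate of change in a given configuration, and its stationary mean is zero. We write $\langle X;A\rangle$ for the stationary mean of $X\mathbf 1_A$.

*Clearing a plug* — Consider a string $\sigma=(\sigma_1,\dots,\sigma_n)$ of independently flipping letters, where $1$ means bound, $0$ means mobile, and $\sigma_1$ is at the front. We sweep it from front to back. Set $T_0=0$, and let $T_k$ be the first time at or after $T_{k-1}$ at which letter $k$ is mobile. The mean clearing time is $v(\sigma)=\mathbb ET_n$.

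Leading mobile letters do not affect $v$. Since $v$ is a mean absorption time, its drift under flips is $-1$ whenever $\sigma_1=1$.

Letter $k$ is independent of $T_{k-1}$. If it is bound when reached, it delays the sweep by an exponential time of mean $1$. Hence
$$v(\sigma)=\sum_{k=1}^n\left[b+(\sigma_k-b)\,y_{k-1}\right],\qquad y_k=\mathbb Ee^{-\lambda T_k}.\tag{8}$$
Term $k$ lies in $[0,1]$ and depends only on the first $k$ letters. We call the string $(1,0,\dots,0)$ a *fresh plug*.

**Lemma.**

(a) A fresh plug of length $n$ has $v=s_n$. The increments $s_{n+1}-s_n$ lie in $[b/2,b]$ and tend to $b$, and $s_n=bn-a\ln n+O(1)$.

(b) $v$ is nondecreasing in each letter. Appending a mobile letter to a string of length $n$ with $\sigma_1=1$ raises $v$ by at least $s_{n+1}-s_n$.

(c) $v(\sigma)\le bn+C$.

(d) Placing a fresh plug of length $j$ in front of any string raises $v$ by at least $\max(0,s_j-C)$.

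*Proof.* (a) Let $u_k(s)=\mathbb Ee^{-s\lambda T_k}$. Letter $k+1$ is bound when reached with probability $b(1-e^{-\lambda T_k})$. Thus $u_1(s)=a/(a+s)$ and
$$u_{k+1}(s)=u_k(s)+\frac{bs}{s+a}\left[u_k(s+1)-u_k(s)\right].$$
This is the backward equation of the chain (2), so $y_k=\mathbb E[a/(a+S_k)]$. Term $k+1$ of Eq. (8) is then $\mathbb E[bS_k/(S_k+a)]=s_{k+1}-s_k$.

The quantity $S_n+a\sum_{i=1}^{S_n-1}1/i$ has mean increment exactly $b$. Also $S_n\le n$, and $S_n-1$ dominates a binomial variable with parameters $(n-1,b/2)$. The increments of $s_n$ therefore tend to $b$, and the harmonic sum has mean $\ln n+O(1)$.

(b) Realize the flips by resampling each letter at rate $\lambda$. Common resampling preserves the order of two strings, and by induction the order of their $T_k$. The appended letter contributes $b(1-y_n)$, which is therefore smallest for a fresh plug.

(c) If $\sigma_k=1$, letter $k$ is bound when reached with probability at least $b$, so $y_k\le(1-b/2)y_{k-1}$. Hence $\sum_k\sigma_ky_{k-1}\le2/b$.

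(d) The sweep of $\sigma$ now starts at an independent time of mean $s_j$. A sweep that starts later cannot finish earlier, so $t+\mathbb Ev(\sigma(t))\ge v(\sigma)$. The increase is thus nonnegative.

It remains to show $\mathbb Ev(\sigma(t))\ge v(\sigma)-C$. For $t\le1$ this follows from the preceding inequality. For $t\ge1$, every letter is bound when reached with probability at least $b/2$, so the mean of $y_k$ is at most $(1-b/4)^k$. Equation (8) and part (c) give $\mathbb Ev(\sigma(t))\ge bn-4\ge v(\sigma)-C$. ∎

*Held and free particles* — We return to the pore. Let $\eta_x$ be the occupancy of site $x$, $N$ the number of particles and $B$ the number bound. Let $P_k$ be the stationary probability that $B=k$, and $J$ the instantaneous entry rate, so that $\langle J\rangle=\Phi$. Balancing the transitions between $B=k$ and $B=k+1$ gives
$$(k+1)P_{k+1}=K\langle N-k;B=k\rangle.\tag{9}$$

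A particle is *held* if it is at or to the left of the rightmost bound particle, and *free* otherwise. There are $M$ held and $F$ free particles. When the $j$th free particle from the left binds, it *captures* $j$ particles, including itself. Particles become held, and are released again, at the mean rate
$$\Psi=K\langle F(F+1)/2\rangle+\langle J;B\ge1\rangle.\tag{10}$$

Now evaluate $v$ on the states of the particles in the pore, read from right to left. It changes as follows:

- Interior hops and exits leave it unchanged, as do entries when $B=0$.
- Flips of held particles give drift $-1$ when $B\ge1$.
- An entry with $B\ge1$ raises it by $\delta_{in}\ge s_{M+1}-s_M$.
- A capture of $j$ particles raises it by $\delta_j\ge\max(0,s_j-C)$, with $\delta_j=s_j$ when $B=0$.

Stationarity gives the exact balance law
$$1-P_0=K\Big\langle\sum_{j=1}^F\delta_j\Big\rangle+\langle J\delta_{in};B\ge1\rangle.\tag{11}$$
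All terms on the right are nonnegative, $s_j\ge bj/2$ and $\delta_{in}\ge b/2$. Therefore
$$\langle N^2;B=0\rangle\le C,\qquad\langle J;B\ge1\rangle\le C.\tag{12}$$

Next let $\rho_x=\langle\eta_x;B=0\rangle$, so that $\rho_0=P_0$ and $\rho_L=0$. For $0<x<L$, stationarity gives
$$\gamma(\rho_{x+1}-2\rho_x+\rho_{x-1})=K\langle N\eta_x;B=0\rangle-\langle\eta_x;B=1\rangle.\tag{13}$$
By Eq. (9), the right side lies in $[-P_1,P_1]$. Put $w=\min(L,\lfloor L_X\rfloor)$. The maximum principle on $[0,w]$ gives
$$\rho_x\ge P_0(1-x/w)-P_1\,x(w-x)/(2\gamma).$$
Summing over $x<w$, with $\sum_x\rho_x\le P_1/K$ and $Rw^3\le1$, gives $wP_0\le CP_1$. The Cauchy–Schwarz inequality with Eqs. (9) and (12) gives $P_1^2\le CP_0$. Together,
$$P_1\le C/w,\qquad P_0\le C/w^2.\tag{14}$$

Multiply Eq. (13) by $1-x/L$ and sum over $0<x<L$. The left side becomes $\gamma(\rho_0-\rho_1)-\gamma P_0/L$, and $\gamma(\rho_0-\rho_1)=\langle J;B=0\rangle$. With Eq. (12), this yields
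$$-LP_1\le\Phi-\gamma P_0/L\le C.\tag{15}$$
In particular, at every length,
$$\Phi\le C(1+\gamma/L^3).\tag{16}$$

We also need residence bounds, in the spirit of Little's law [8]. Let $\tau=L^2/\gamma\asymp RL^2$ and
$$\psi(x)=[L(L+1)-x(x+1)]/(2\gamma)\in[0,\tau].$$
For a lone mobile particle, $\psi$ has drift $-1$. In the sum of $\psi$ over free particles, blocked hops between free neighbors cancel in pairs. A leftward hop blocked by a bound particle would have raised the sum. Hopping thus contributes drift at most $-F$, while each particle that joins the sum adds at most $\tau$. Stationarity of this sum, and of its product with $\mathbf 1_{B\ge1}$, gives
$$\langle F\rangle\le\tau(\Phi+\Psi),\qquad\langle F;B\ge1\rangle\le\tau(\Psi+LP_1).\tag{17}$$

*Short pores* — We prove Theorem 1. Let $\epsilon=RL^3$ be small. Then $w=L$, $LP_1\le C$ and $L\tau\le C\epsilon$.

Let $H$ be the number of vacancies to the left of the leftmost bound particle, with $H=0$ when $B=0$. Call a vacancy *caged* if it lies between two bound particles. All errors will be controlled by
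$$\Gamma=KL\langle H+F;B\ge1\rangle.$$
Equations (10) and (12) give $\Psi\le C+\Gamma$.

Vacancies become caged only when $B\ge1$, and in two ways. A free particle may bind, at total rate $KF$, caging at most $L$ vacancies. A particle to the left of all bound particles may bind, at total rate at most $KL$, caging at most $H$. Vacancies are therefore caged, and uncaged, at a mean rate of at most $\Gamma$.

It follows that vacancies join those counted by $H$ at a mean rate of at most $LP_1+\Gamma$. They then diffuse and are absorbed at site $0$. The argument for Eq. (17), applied to $\psi(L-x)$, gives $\langle H\rangle\le\tau(LP_1+\Gamma)$. Adding the second bound in Eq. (17) gives $\Gamma\le C\epsilon(1+\Gamma)$, and hence
$$\Gamma\le C\epsilon.\tag{18}$$

Let $\tilde v$ be the clearing time of the string of particles followed by $H$ extra mobile letters. When $B\ge1$, an entry replaces an extra letter by a real particle. Thus no hop, entry or exit changes $\tilde v$. When $B=0$ we have $\tilde v=0$, and a binding at site $x$ raises it to exactly $s_{x+1}$.

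When $B\ge1$, the drift of $\tilde v$ differs from $-1$ for three reasons:

1. The extra letters do not flip. By Eq. (8) each omitted flip would change $\tilde v$ by at most $H$, so the error is at most $KH^2\le KLH$.
2. Captures occur at rate $KF$, and each changes $\tilde v$ by at most $L$.
3. A flip of a held particle may cage or uncage vacancies, which deletes or appends extra letters. Each letter changes $\tilde v$ by at most $1$.

The mean total error is at most $4\Gamma$, so stationarity of $\tilde v$ gives
$$1-P_0=K\sum_{x=0}^{L-1}\rho_xs_{x+1}+O(\epsilon).\tag{19}$$
Since $P_1\le KLP_0$, the maximum principle for Eq. (13) also gives
$$|\rho_x-P_0(1-x/L)|\le P_1\,x(L-x)/(2\gamma)\le\epsilon P_0(1-x/L).$$
Substituting in Eq. (19), we find $\gamma P_0/L=\Phi_*[1+O(\epsilon)]$. Equation (15) gives $\Phi=\gamma P_0/L+O(1)$. Because $\Phi_*\asymp\gamma/L^3\asymp1/\epsilon$, this last term is also a relative error $O(\epsilon)$.

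Finally, by Lemma (a), the sum in Eq. (3) equals $bL^2/6-(a/2)L\ln L+O(L)$. This gives Eq. (4). ∎

*Flux plateau* — We first bound the flux from below at every length. From any configuration, follow the next $m$ particles due to exit. Evaluate $v$ on those that have not yet exited, counting any that have not yet entered as mobile. Call the rightmost particle the *leader*.

While the leader is mobile, $\psi$ of its position has drift at most $-1$. The mean total time with a mobile leader is therefore at most $m\tau$. During that time the drift of $v$ is at most $Km^2$. While the leader is bound, the drift of $v$ is at most $-1$, by Lemma (b).

Initially $v\le bm+C$, and finally $v=0$. The mean time for $m$ exits is thus at most $bm+C+(1+Km^2)m\tau$. Repeating over successive blocks gives
$$1/\Phi\le b+C/m+Cm^2\tau\qquad\text{for every }m\ge1.\tag{20}$$
With $m=1$, this gives $\Phi\ge c$ for $L\le L_F$. Together with Theorem 1 and Eq. (16), it proves Eq. (6).

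Now take the limit of Theorem 2. Then $\tau\to0$, $w\to\infty$, $L/w\to\infty$ and $\gamma\asymp w^3$. Equation (20) gives $\liminf\Phi\ge1/b$, and Eq. (16) gives $\Phi\le C$.

For the matching upper bound, note that $\Phi\le\Psi+\Phi_u$, where $\Phi_u$ is the flux of particles that are never held. We show that $\limsup\Psi\le1/b$ and $\Phi_u\to0$.

*Step 1: few bound particles are unlikely.* Fix $k$ and $n$, and consider the observable $\min(N/n,1)\mathbf 1_{B\le k}$. Entries raise it at a mean rate of at most $\Phi/n$. Unbindings raise it at a mean rate of at most $(k+1)\langle N;B=k+1\rangle/n$, which is at most $C_k/n$ by Eq. (9). Bindings lower it at a mean rate of at least $K\langle N-k;B=k,N\ge n\rangle$. Using Eq. (9) again,
$$(k+1)P_{k+1}\le KnP_k+C_k/n.$$
Equation (14) gives $P_0\to0$. Since $n$ is arbitrary, $P_k\to0$ for every $k$ by induction.

*Step 2: the release rate.* Fix $0<\theta<b$, and choose $m$ such that $s_{M+1}-s_M\ge b-\theta$ for $M>m$. Then $\delta_j\ge(b-\theta)j-C_\theta$, and Eqs. (10) and (11) give
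$$(b-\theta)\Psi\le1+C_\theta\langle F\rangle+\langle J;1\le M\le m\rangle.$$
An entry at $M=i\ge1$ leaves the set $\{M\le i\}$. The process returns to that set only when the rightmost bound particle unbinds from a state with $B\le i+1$. Hence $\langle J;M=i\rangle\le P_1+\dots+P_{i+1}\to0$. Also $\langle F\rangle\le\tau(C+\Psi)$, by Eq. (17). Since $\tau\to0$ and $\theta$ is arbitrary, $\limsup\Psi\le1/b$.

*Step 3: particles that are never held.* Start at time $0$ from any configuration with $B=0$, and call the particles that enter afterwards *new*. Let $Z$ be the sum of their positions, counting those that have exited at $L$. If $n$ new particles are in the pore, then $n(n-1)/2\le Z$, so $n\le1+\sqrt{2Z}$.

A maximal cluster of adjacent mobile new particles contributes at most $\gamma$ to the drift of $Z$. Its contribution is positive only if it contains site $0$ or has a bound particle immediately to its left. The drift is therefore at most $\gamma(1+B_{new})$, where $B_{new}$ counts bound new particles and $\mathbb EB_{new}(t)\le K\int_0^t\mathbb En\,dt'$. Thus $Z^*=\sup_{t'\le t}\mathbb EZ(t')$ satisfies
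$$Z^*\le\gamma t+\gamma Kt^2\big(1+\sqrt{2Z^*}\big).$$
At $t=\kappa/w$ with $\kappa\ge2$, this gives $Z^*\le C\kappa^4w^2$. The number $n_{out}$ of new particles that have exited by then has mean at most $C\kappa^4w^2/L$.

Let $U$ count the particles that enter during $[0,1/w]$ and are never held. Suppose $U\ge2k$ and $n_{out}\le k$. Then new particles number $k+1,\dots,2k$ remain in the pore throughout $[1/w,\kappa/w]$, at or ahead of a particle that is never held. None of them can bind in that interval. Hence
$$\Pr(U\ge2k)\le\Pr(n_{out}>k)+e^{-Kk(\kappa-1)/w}.$$
Summing over $k\ge1$ and choosing $\kappa=(L/w)^{1/5}$ gives
$$\mathbb EU\le1+Cw(w/L)^{1/5}=o(w),$$
uniformly in the starting configuration.

A particle that is never held must enter while $B=0$. In the stationary state, a time window of length $1/w$ meets $\{B=0\}$ with probability at most $P_0+P_1/w\le C/w^2$. The strong Markov property at the first such time gives $\Phi_u/w\le(C/w^2)\,o(w)$. So $\Phi_u\to0$, and $\Phi\to1/b=1+K_D$. This proves Theorem 2. ∎

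*Long pores* — It remains to prove Eq. (7). Let $\ell=\lceil L_F\rceil\le L$, so that $\gamma\asymp\ell^2$ and $k_{hop}\sqrt R\asymp\ell$. Equations (16) and (20) give $\Phi\le C$ and $\gamma/\Phi\le CL^2$. We control the flux through the entropy production, as is standard for hydrodynamic limits [9].

Let $\mu$ be the stationary distribution. For a flip or interior hop $e$, let $q_e$ be its stationary probability flow and $\bar e$ its reverse. Define
$$\Sigma=\sum_{\{e,\bar e\}}(q_e-q_{\bar e})\ln(q_e/q_{\bar e}).$$
Stationarity of $\ln(\mu/K^B)$ shows that $\Sigma$ equals the sum of $\gamma\mu(\xi)\ln[\mu(\xi')/\mu(\xi)]$ over all entries and exits $\xi\to\xi'$. Each of these two maps is injective and has total flow $\Phi$. Jensen's inequality gives
$$\Sigma\le2\Phi\ln(\gamma/\Phi)\le C\Phi\ln L.\tag{21}$$

Let $\omega_e=-\omega_{\bar e}$ be weights on a set of pairs that contributes $\Sigma'$ to $\Sigma$. The Cauchy–Schwarz inequality and $2(x-y)^2/(x+y)\le(x-y)\ln(x/y)$ give the known current–dissipation bound [10]
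$$\Big(\sum_eq_e\omega_e\Big)^2\le\frac{\Sigma'}2\sum_eq_e\omega_e^2.\tag{22}$$
We apply it with two choices of weights.

*Lower bound.* For each particle, let $g$ and $g'$ be the numbers of vacancies separating it from its left and right neighbors. Set $g=0$ at site $0$, and $g'=\infty$ for the leader. With $\chi(g)=\mathbf 1_{g<\ell}$, define
$$d=\chi(g)-\chi(g'),\qquad\Omega(g,g')=\sum_{i=0}^g\left[\chi(i)-\chi(g+g'-i)\right].$$
Then $0\le\Omega\le\ell$, and the sum of $d$ over all particles telescopes to $1$.

Give a rightward hop from $(g,g')$ the weight $\lambda\Omega(g,g')/\gamma$, and an unbinding the weight $d$. Reverse moves have opposite weights. Blocked hops need no separate treatment, because $\Omega(g,0)=\Omega(-1,g')=0$.

A bound particle accumulates weight at rate $d$. So does a mobile particle, since
$$\lambda\left[\Omega(g,g')-\Omega(g-1,g'+1)\right]-Kd=d.$$
The total rate is therefore exactly $1$ in every configuration. Entries and exits account for at most $C\Phi/\ell$ of its mean.

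A particle has nonzero weights only if $g+g'\ge\ell$. There are at most $1+2L/\ell$ such particles, and each accumulates squared weight at rate at most $C$. Equation (22) gives
$$1\le C\Phi/\ell+C\sqrt{\Sigma L/\ell}.$$
With Eq. (21), this implies $\Phi\ge c\ell/(L\ln L)$.

*Upper bound.* Take a box $I=\{x_0+1,\dots,x_0+\ell\}$ whose $\ell+1$ bonds are all interior. Let $\Sigma_I$ be the part of $\Sigma$ due to flips in $I$ and hops across these bonds. We claim that
$$\Phi^2\le C\Sigma_I.\tag{23}$$
Since $\Phi\le C$, we may assume $\Sigma_I\le1$. Also $\Sigma_I>0$, because $\Phi>0$. Set $k=\Sigma_I^{-1/2}$.

Let $r$ count the particles in $I$ to the right of its rightmost bound particle. Let $r'\ge r$ count those to the right of its second-rightmost bound particle. If the bound particle in question does not exist, count all particles in $I$. Put $W=\min(r'^3/k^2,\,r')$.

Take the net number of hops out of the right end of $I$, and add $(x-x_0)/(\ell+1)$ for each position $x$ of the $r$ counted particles. Let $\omega$ be the increment of this quantity, so that $\sum_eq_e\omega_e=\Phi$. The nonzero increments are:

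- hops, with $|\omega|=1/(\ell+1)$ and total rate at most $2\gamma(r+1)$;
- bindings of counted particles, with $-r\le\omega\le0$ and total rate $Kr$;
- the unbinding of the rightmost bound particle in $I$, with $0\le\omega\le r'$ and rate $1$.

Discard each pair of flips whose unbound configuration has $r>k$. The discarded bindings have $\omega\le0$, and the discarded unbindings contribute at most $\langle r';r'>k\rangle\le\langle W\rangle$. For the remaining moves, $\sum_eq_e\omega_e^2\le C(1+k^2\langle W\rangle)$. Equation (22) gives
$$\Phi\le\langle W\rangle+C\sqrt{\Sigma_I\,(1+k^2\langle W\rangle)}.\tag{24}$$

To bound $\langle W\rangle$, condition on all positions and on the states outside $I$. Let $\mathcal H$ be the mean relative entropy of the states in $I$ with respect to the product law $\nu$ in which each particle is bound with probability $b$. Relative entropy with respect to a product law is at most the sum of the mean relative entropies of each coordinate given the others [11]. For one particle, bound with conditional probability $p$, the flip contribution to $\Sigma_I$ is
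$$\lambda(b-p)\ln\frac{b(1-p)}{ap}=\lambda\left[\mathrm{KL}(p\|b)+\mathrm{KL}(b\|p)\right]\ge\lambda\,\mathrm{KL}(p\|b).$$
Hence $\mathcal H\le\Sigma_I/\lambda$.

Under $\nu$ we have $\Pr(r'\ge j)\le(j+1)a^{j-1}$. For a small $\theta>0$ depending only on $K$, it follows that
$$\ln\mathbb E_\nu e^{\theta W}\le\theta k^{-2}\,\mathbb E_\nu\big[r'^3e^{\theta r'}\big]\le C/k^2.$$
The entropy inequality $\theta\langle W\rangle\le\mathcal H+\langle\ln\mathbb E_\nu e^{\theta W}\rangle$ [11] then gives $\langle W\rangle\le C\Sigma_I$. Substituting in Eq. (24) proves Eq. (23).

For $L\ge4\ell$, the pore contains at least $cL/\ell$ boxes that share no sites or bonds. Summing Eq. (23) over them gives $\Phi^2L/\ell\le C\Sigma\le C\Phi\ln L$. Thus $\Phi\le C\ell\ln L/L$. For $L<4\ell$ the same bound follows from $\Phi\le C$. This completes the proof of Theorem 3. ∎

*Discussion* — Slow binding produces two crossover lengths and three regimes:

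| Length | Flux |
|---|---|
| $1\ll L\ll R^{-1/3}$ | $\Phi\simeq3(1+K_A)k_{hop}/(K_A^2L^3)$ |
| $R^{-1/3}\ll L\ll R^{-1/2}$ | $\Phi\simeq k_{go}(1+K_D)$ |
| $L\gtrsim R^{-1/2}$ | $\Phi\sim k_{hop}\sqrt R/L$, within a factor $\ln L$ |

The first line confirms the switching mechanism and the exponent of Ref. [4]. It also fixes the amplitude and extends the result to weak binding. The third line agrees with the scaling implied by the fitted diffusivity of Ref. [2].

The second line changes the crossover picture. Beyond $L_X$, almost every particle is held at some point in its passage. Until $L_F$, however, a released particle usually exits before it can be held again. The pore then acts as a single queue, which delivers on average $1/b$ particles each time its leading bound particle unbinds. The plateau value coincides with the low-density limit of the current $(1-\rho)k_{go}/b$ that Wang et al. [5] estimated for a driven ring of density $\rho$. It also resembles the plugged-state flux of Ref. [4], which contains the fitted $\eta_s$ and was treated there as subdominant.

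As a consequence, the flux relative to simple diffusion, $\Phi_0=D_0/L$, is not monotonic in $L$ for small $R$. Equation (6) gives $\Phi/\Phi_0\asymp L^{-2}+RL$. This falls to order $R^{2/3}$ near $L_X$ and recovers to order $R^{1/2}$ at $L_F$. The window is narrow in practice: $L_F/L_X=R^{-1/6}$ is only about $15$ at $R=10^{-7}$.

The power law $P_0\asymp L^{-2}$ in short pores depends on the boundary conditions. If both ends are reservoirs of mobile particles at density $p$, detailed balance gives independent interior sites with weights $1-p$, $p$ and $K_Ap$ for empty, mobile and bound. The pore is then unplugged with probability $(1+K_Ap)^{-(L-1)}$. This exponential form may bear on the measurements of Ref. [3], although the difficulty with water binding times noted in Ref. [4] remains.

Two questions are left open. We have determined the flux at $L\asymp L_X$ and $L\asymp L_F$ only up to constants. We also expect that the logarithms in Eq. (7), which enter through Eq. (21), can be removed, but we have not proved this.
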